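\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\V}{\mathcal V}
\newcommand{\hd}{\hat d}

\title[Isoperimetry and asymptotically nonnegative Ricci curvature]{Isoperimetric inequalities on manifolds with asymptotically nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete manifold with $\Ric\ge-(n-1)\kappa(r)$, where $\kappa$ is non-increasing and $\int^\infty t\kappa(t)\,dt<\infty$, satisfies the Euclidean isoperimetric inequality if and only if its ends have uniformly positive asymptotic volume ratio. The integral condition cannot be weakened. In dimension $n\ge3$ we determine the best constant at infinity on each end. We also show that $\Ric\ge-o(r^{-2})$ suffices when the volume growth is at most Euclidean and remote balls do not collapse. This last statement fails in dimension two, and it fails for $O(r^{-2})$.

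The proofs apply the ABP method in a conformal metric, built from a Green-type function, which keeps geodesics away from the negatively curved core. The resulting estimate prevents the ends from branching, and so replaces the structure theory available under sectional curvature bounds.
\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric problem asks how much volume a boundary of prescribed area can enclose. A complete, connected, non-compact Riemannian manifold $(M^n,g)$, $n\ge 2$, is said to satisfy the Euclidean isoperimetric inequality if
\begin{equation}\label{e:iso}
|\Omega|^{(n-1)/n}\le C\,|\partial\Omega|
\end{equation}
for all compact smooth domains $\Omega$. For an open set $U$, let $I(U)$ be the infimum of $|\partial\Omega|/|\Omega|^{(n-1)/n}$ over such domains $\Omega\subset U$. It suffices to consider connected ones. By \cite{FF}, $I(U)$ is also the best constant in the Sobolev inequality
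\[
I(U)\,\|h\|_{n/(n-1)}\le\|\nabla h\|_1,\qquad h\in\mathrm{Lip}_c(U).
\]
We fix $o\in M$ and write $r=\operatorname{dist}(o,\cdot)$, $B_t=\{r<t\}$ and $S_t=\{r=t\}$. An \emph{end} is an unbounded component of $\{r>t\}$ for some $t>0$.

When $\Ric\ge0$, inequality \eqref{e:iso} holds exactly when $\mathrm{AVR}=\lim_{t\to\infty}|B_t|/(\omega_nt^n)$ is positive, where $\omega_n$ is the volume of the Euclidean unit ball; see for instance \cite{CSC}. S. Brendle \cite{Br}, extending X. Cabr\'e's use of the ABP method \cite{Ca}, showed that then $I(M)=n(\omega_n\mathrm{AVR})^{1/n}$.

The standard way of allowing some negative curvature goes back to U. Abresch \cite{Ab}. For the Ricci tensor it reads
\begin{equation}\label{e:abresch}
\Ric\ge-(n-1)\kappa(r)\,g,\qquad \kappa\ge0\ \text{continuous and non-increasing},\qquad\int_0^\infty t\kappa(t)\,dt<\infty.
\end{equation}
In this class, Y. Dong, H. Lin and L. Lu \cite{DLL} obtained an inequality with an additional volume term next to $|\partial\Omega|$. D. Impera, M. Rimoldi and G. Veronelli \cite{IRV} proved \eqref{e:iso} when the negative part of $\Ric$ is globally small in the Kato sense. Together with S. Pigola, they then dispensed with smallness: by \cite[Theorem 1.3]{IPRV}, \eqref{e:iso} holds if the \emph{sectional} curvature is at least $-\kappa_0r^{-n-\epsilon}$ at infinity and every end has positive volume ratio. Their proof relies on the ideal boundary provided by Toponogov's theorem, and on a bounded supersolution whose construction requires the exponent $n+\epsilon$.

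A different line of work assumes only $\Ric\ge-Cr^{-2}$, and patches local inequalities together as in \cite{GS}. See H.-J. Hein \cite{Hein} for weighted Sobolev inequalities, and D. He \cite{He} for a derivation of \eqref{e:iso} from $L^2$ Sobolev and $L^1$ Hardy inequalities. These works \emph{assume} that annuli are suitably connected, and that the remote balls $B_{r(x)/2}(x)$ satisfy a volume comparison in the spirit of \cite{LT}.

Our first result settles the question in the whole class \eqref{e:abresch}, with no such assumption.

\begin{theorem}\label{t:A}
Let $(M^n,g)$, $n\ge2$, satisfy \eqref{e:abresch}. Then \eqref{e:iso} holds if and only if there exists $\theta>0$ such that
\begin{equation}\label{e:ends}
\limsup_{t\to\infty}\frac{|E\cap B_t|}{t^n}\ge\theta\qquad\text{for every end }E.
\end{equation}
\end{theorem}

The decay condition is optimal. For every $n$ and every continuous non-increasing $\kappa$ with $\int^\infty t\kappa=\infty$, the conclusion fails even under the corresponding sectional curvature bound (Example \ref{ex:1}). Nevertheless, in dimension at least three one can go further if remote balls are known not to collapse.

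\begin{theorem}\label{t:B}
Let $n\ge3$. Suppose that $\Ric\ge-o(r^{-2})\,g$ as $r\to\infty$ and that $|B_t|=O(t^n)$. Then \eqref{e:iso} holds if and only if
\begin{equation}\label{e:thick}
\liminf_{x\to\infty}\frac{|B_{r(x)/2}(x)|}{r(x)^n}>0.
\end{equation}
\end{theorem}

This is false for $n=2$ (Example \ref{ex:2}), and it is false with $O(r^{-2})$ in place of $o(r^{-2})$ (Example \ref{ex:3}).

The constant in \eqref{e:iso} depends on the compact part of $M$. At infinity, however, it is exactly Brendle's constant.

\begin{theorem}\label{t:C}
Let $n\ge3$ and let $M$ satisfy the assumptions and the equivalent conditions of Theorem \ref{t:A} or of Theorem \ref{t:B}. Then the number of unbounded components of $\{r>t\}$ is finite and constant for large $t$, and each of them, $E$, satisfies
\[
\lim_{R\to\infty}I(E\cap\{r>R\})=n(\omega_n\theta_E)^{1/n},\qquad\theta_E:=\liminf_{t\to\infty}\frac{|E\cap B_t|}{\omega_nt^n}.
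\]
\end{theorem}

In \cite{IPRV} the sharp constant is obtained when the sectional curvature is non-negative outside a compact set and the components of the ideal boundary have diameter less than $\pi$.

If $\Ric\ge0$ outside a compact set, there are finitely many ends \cite{Cai}, so the uniformity in \eqref{e:ends} is automatic. We thus obtain the Ricci version of \cite[Corollary 1.4]{IPRV}.

\begin{corollary}
If $\Ric\ge0$ outside a compact set and every end has positive asymptotic volume ratio, then \eqref{e:iso} holds.
\end{corollary}

The proofs have two ingredients. The first is a localized ABP estimate. As in \cite{CMT,IRV,IPRV}, we deform the metric conformally and use the Bakry--\'Emery tensor. In those works the conformal factor is bounded and serves to absorb negative curvature. Ours is a power of $1+\delta G$, where $G$ grows at least like $r^{2-n}$ towards the core, and its purpose is to push the core far away. The Jacobian estimate needs only a \emph{lower} bound on the factor along the geodesics, so nothing is lost as $\delta\to0$. Green-type barriers play a related role in removable singularity theorems for Ricci lower bounds; see \cite{AS} and the references there.

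The second ingredient is the observation that this estimate, being sharp, forbids an end to split into two branches without a definite loss of volume ratio. This yields the connectedness of annuli and, in the class \eqref{e:abresch}, also \eqref{e:thick}. To pass from infinity to the whole manifold we use the following result.

\begin{theorem}[{\cite[Theorem 1.1]{IPRV}}]\label{t:ext}
If $M$ has infinite volume and $I(M\setminus K)>0$ for some compact set $K$, then $I(M)>0$.
\end{theorem}

We leave open whether the assumption $|B_t|=O(t^n)$, which is automatic under \eqref{e:abresch}, can be dropped from Theorem \ref{t:B}. We do not treat the Michael--Simon inequalities of \cite{IPRV}.

Section \ref{s:prel} collects comparison facts. Section \ref{s:abp} contains the ABP estimate, and Section \ref{s:ends} describes the ends. Theorems \ref{t:A}, \ref{t:B} and \ref{t:C} are proved in Section \ref{s:proofs}, and the examples are given in Section \ref{s:ex}.

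\section{Geometric preliminaries}\label{s:prel}

In Sections \ref{s:prel}--\ref{s:proofs} we assume that $\Ric\ge-(n-1)\kappa(r)g$, with $\kappa\ge0$ continuous and $t^2\kappa(t)\to0$. This covers \eqref{e:abresch}, because there $\kappa$ is monotone.

Let $j''=\kappa j$, $j(0)=0$, $j'(0)=1$. The function $p=tj'/j$ satisfies $p\ge1$ and $tp'=p-p^2+t^2\kappa$. Hence $p\to1$, and
\begin{equation}\label{e:slow}
j(\lambda t)/j(t)\to\lambda\quad\text{as }t\to\infty,\text{ locally uniformly in }\lambda>0.
\end{equation}
Under \eqref{e:abresch}, $j(t)/t$ increases to a finite limit.

Let $\mathbb S$ be the unit sphere of $T_oM$. For $v\in\mathbb S$ let $\gamma_v(t)=\exp_o(tv)$, and let $\cut(v)$ be its cut time. A \emph{segment} is a minimizing geodesic issuing from $o$. We write the volume element in polar coordinates as
\[
a(t,v)\,j(t)^{n-1}\,dt\,dv,\qquad a(t,v)=0\ \text{ for }t\ge\cut(v).
\]
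By Bishop's comparison, $a(\cdot,v)$ is non-increasing, and $a(0^+,v)=1$. For a Borel set $Z\subset\mathbb S$ put
\[
a_Z(t)=\int_Za(t,v)\,dv,\qquad C_Z(s,t)=\{\gamma_v(u):v\in Z,\ s<u<\min\{t,\cut(v)\}\}.
\]

The \emph{defect measure} $\dd$ is the push-forward of the Stieltjes measure $-d_ta(t,v)\,dv$ under $(t,v)\mapsto\gamma_v(t)$. It is finite and non-negative, and $\dd(\{r>t\})\le a_{\mathbb S}(t)$. By definition,
\begin{equation}\label{e:loss}
a_Z(s)-a_Z(t)\le\dd(A)\quad\text{if }\gamma_v(u)\in A\text{ for all }v\in Z,\ s<u\le\min\{t,\cut(v)\}.
\end{equation}
For $n\ge3$ let $\Gamma(t)=\int_t^\infty j^{1-n}$. If $\psi\in\mathrm{Lip}_c(M\setminus\{o\})$, an integration by parts in $t$ gives
\[
-\int_M\langle\nabla\Gamma(r),\nabla\psi\rangle=\int_{\mathbb S}\int_0^\infty\partial_t\big(\psi(\gamma_v(t))\big)\,a(t,v)\,dt\,dv=\int\psi\,d\dd .
\]
In other words,
\begin{equation}\label{e:Gamma}
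\Delta\,\Gamma(r)=\dd\qquad\text{on }M\setminus\{o\}.
\end{equation}

Let $\hd$ be the length distance of $r^{-2}g$ on $M\setminus\{o\}$, and let $W(x,D)$ denote its open balls. We use the following elementary facts without comment.
\begin{itemize}
\item $|\log r(x)-\log r(y)|\le\hd(x,y)$, with equality if $x$ and $y$ lie on one segment.
\item $B_{r(x)/2}(x)\subset W(x,1)$.
\item Each point of $W(x,D)$ is joined to $x$, inside $W(x,D)$, by a path of $g$-length at most $De^Dr(x)$.
\end{itemize}
Set
\[
w(t)=t\,j(t)^{n-1},\qquad\V(x)=|B_{r(x)/2}(x)|\big/w(r(x)).
\]
The Bishop--Gromov inequality along chains of remote balls gives constants $C_D$ such that, for $r(x)$ large and $y\in W(x,D)$,
\begin{equation}\label{e:doubling}
C_D^{-1}\V(x)\le\V(y)\le C_D\V(x),\qquad|W(x,D)|\le C_D\,|B_{r(x)/2}(x)|.
\end{equation}

\emph{Working at scale $R$} means that we measure lengths in units of $R$, volumes in units of $w(R)$, and accordingly $I$ in units of $w(R)^{1/n}/R$. We then write $a_Z(t)$ for $a_Z(tR)$, $S_t$ for $S_{tR}$, and so on. By \eqref{e:slow}, as $R\to\infty$ the volume element becomes $(1+o(1))\,a(t,v)\,t^{n-1}dt\,dv$ for $t$ in compact subsets of $(0,\infty)$. In particular, uniformly in $Z$,
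\begin{equation}\label{e:cone}
(1-o(1))\,a_Z(t)\,\frac{t^n-s^n}{n}\le|C_Z(s,t)|\le(1+o(1))\,a_Z(s)\,\frac{t^n-s^n}{n}.
\end{equation}

Finally, we call a divergent sequence $(x_i)$ \emph{tame} if
\[
\sup_{D>0}\ \limsup_{i\to\infty}\ \frac{\dd(W(x_i,D))}{\V(x_i)}<\infty.
\]

\section{Localizing the ABP method}\label{s:abp}

In this section and the next one, $n\ge3$. We first construct the barrier. The essential point is that $K$ does not depend on $D'$.

\begin{lemma}\label{l:G}
Let $(x_i)$ be tame, $D>0$ and $\tau\in(0,1)$. There exists $K$ with the following property. For every $D'>D$ and all large $i$, there is a smooth function $G$ on $W(x_i,D')$ which satisfies, in the metric $r(x_i)^{-2}g$,
\[
G\ge\tfrac12r^{2-n}\ \text{ and }\ \Delta G\le2\tau G\ \text{ on }W(x_i,D'),\qquad G\le K\ \text{ on }W(x_i,D).
\]
\end{lemma}

\begin{proof}
Let $R=r(x_i)$, $W=W(x_i,D'+1)$ and $\hat\Gamma=\Gamma(r)/\Gamma(R)$. By \eqref{e:slow} and the convexity of $j$, we have $\Gamma(R)\sim Rj(R)^{1-n}/(n-2)$. Hence, in the rescaled metric, $\hat\Gamma=(1+o(1))r^{2-n}$ on $W$. By \eqref{e:Gamma}, $\Delta\hat\Gamma=\hat\dd$, where $\hat\dd=R^{2-n}\dd/\Gamma(R)$. For large $i$, tameness gives
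\[
\frac{\hat\dd(W)}{|B_{1/2}(x_i)|}=(n-2+o(1))\,\frac{\dd(W)}{\V(x_i)}\le K_0,
\]
with $K_0$ independent of $D'$.

Since $\hat\Gamma$ is Lipschitz on $W$, the equation $-\Delta\psi+\tau\psi=\hat\dd$ has a weak solution $\psi\in W^{1,2}_0(W)$, and $\psi\ge0$. Testing with $\min\{\psi/\epsilon,1\}$ and letting $\epsilon\to0$ gives $\tau\int_W\psi\le\hat\dd(W)$.

The function $G_0=\hat\Gamma+\psi$ solves $\Delta G_0=\tau(G_0-\hat\Gamma)$. Thus it is of class $C^2$, and $0\le\Delta G_0\le\tau G_0$. By the mean value inequality for non-negative subharmonic functions \cite[Theorem 2.1]{LS} and by \eqref{e:doubling}, for $y\in W(x_i,D)$ we get
\[
G_0(y)\le\frac{C(n)}{|B_{r(y)/2}(y)|}\int_{B_{r(y)/2}(y)}G_0\le C(n,D)\Big(1+\frac{K_0}\tau\Big).
\]
Take for $G$ a smooth function sufficiently $C^2$-close to $G_0$ on the closure of $W(x_i,D')$.
\end{proof}

\begin{proposition}\label{p:abp}
Let $(x_i)$ be tame and let $D,\Lambda,\eta>0$. For all large $i$ the following holds. Let $U$ be an open subset and $T$ a Borel subset of $W(x_i,D)$. Suppose that each point of $T$ is joined to each point of $U$ by a path in $W(x_i,D)$ of length at most $\Lambda r(x_i)$. Then
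\begin{equation}\label{e:abp}
I(U)\ge\frac{n}{\Lambda\,r(x_i)}\Big((1-\eta)|T|^{1/n}-|U|^{1/n}\Big).
\end{equation}
\end{proposition}

Inequality \eqref{e:abp} keeps its form when we work at scale $r(x_i)$.

\begin{proof}
Rescale so that $r(x_i)=1$, and assume that $\eta$ is small. Put $\lambda=(1+2\eta)\Lambda$, and choose $\tau\in(0,1)$ with $\tau\lambda^2\le\eta$. Let $K$ be given by Lemma \ref{l:G}, and set
\[
\delta=\eta/K,\qquad c_\delta=(\delta/2)^{1/(n-2)},\qquad D'=D+\lambda/c_\delta+1.
\]
For large $i$, take $G$ as in Lemma \ref{l:G} and define on $W(x_i,D')$
\[
F=(n-2)f=\log(1+\delta G),\qquad\tilde g=e^{2f}g,\qquad d\mu=e^{-F}d\mathrm{vol}_{\tilde g}=e^{2f}d\mathrm{vol}_g.
\]
Then $F\ge0$ everywhere, and $e^f\le e^F\le1+\eta$ on $W(x_i,D)$.

The lower bound on $G$ gives $\tilde g\ge c_\delta^2r^{-2}g$. Hence all paths of $\tilde g$-length at most $\lambda$ which start in $W(x_i,D)$ remain in a fixed compact subset of $W(x_i,D')$. Modifying $\tilde g$ and $F$ away from this subset, we may regard $\tilde g$ as a complete metric on $M$.

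For large $i$ we have $\Ric\ge-\tau g$ on $W(x_i,D')$. The formulas for a conformal change give
\begin{equation}\label{e:BE}
\widetilde{\Ric}+\widetilde{\mathrm{Hess}}\,F=\Ric-(n-2)\,df\otimes df-(\Delta f)g\ge\Ric-\frac{\Delta e^F}{(n-2)e^F}\,g\ge-3\tau e^{-2f}\tilde g .
\end{equation}

Let $\Omega\subset U$ be a compact connected smooth domain, and solve the Neumann problem
\[
e^F\,\widetilde{\mathrm{div}}\big(e^{-F}\tilde\nabla u\big)=q\ \text{ in }\Omega,\qquad\partial_{\tilde\nu}u=1\ \text{ on }\partial\Omega,\qquad q=\frac1{\mu(\Omega)}\int_{\partial\Omega}e^f,
\]
where the last integral refers to $g$. Let $\Phi_t(y)=\widetilde\exp_y(t\tilde\nabla u(y))$. The next fact is \cite[Lemmas 2.2--2.4]{Br}, whose proofs use only the boundary condition and no curvature bound. There is a Borel set $A$ of interior points of $\Omega$ such that:
\begin{itemize}
\item $|\tilde\nabla u|_{\tilde g}<1$ and $\det D\Phi_t>0$ on $A$, for $0\le t<\lambda$;
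\item $\Phi_\lambda(A)$ contains every point whose $\tilde g$-distance from all points of $\Omega$ is less than $\lambda$.
\end{itemize}
In particular $T\subset\Phi_\lambda(A)$.

We now estimate the weighted Jacobian, following \cite[Proposition 3.3]{IRV}; see also \cite{WY}. Fix $y\in A$, and put $\gamma(t)=\Phi_t(y)$ and $F(t)=F(\gamma(t))$. Define $z$ and $H$ by
\[
z(t)^n=e^{F(0)-F(t)}\det D\Phi_t(y),\qquad H=(\log\det D\Phi_t(y))'=nz'/z+F'.
\]
Then $z(0)=1$ and $z'(0)=q/n$. The Riccati inequality $H'\le-H^2/n-\widetilde\Ric(\gamma',\gamma')$ and \eqref{e:BE} yield
\[
z''+\frac2nF'z'\le-\frac zn\Big(\frac{(F')^2}{n}+(\widetilde\Ric+\widetilde{\mathrm{Hess}}\,F)(\gamma',\gamma')\Big)\le\tau e^{-2f}z .
\]
Since $e^{2F/n}\le e^{2f}$, it follows that $(e^{2F/n}z')'\le\tau z$. We integrate, using only that $F(t)\ge0$ and $e^{2F(0)/n}\le1+\eta$, and obtain
\[
z'(t)\le(1+\eta)\frac qn+\tau\int_0^tz,\qquad\text{whence}\qquad\max_{[0,\lambda]}z\le\frac{1+(1+\eta)\lambda q/n}{1-\eta}.
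\]
By the area formula, $\mu(T)^{1/n}$ is at most $\mu(\Omega)^{1/n}$ times this last bound. As $1\le e^f\le1+\eta$ on $\Omega\cup T$, we conclude that
\[
|T|^{1/n}\le(1+C\eta)\Big(|U|^{1/n}+\frac\Lambda n\,\frac{|\partial\Omega|}{|\Omega|^{(n-1)/n}}\Big)
\]
with $C$ an absolute constant. This is \eqref{e:abp}, after renaming $\eta$.
\end{proof}

\section{The structure at infinity}\label{s:ends}

Suppose that two separate pieces of an annulus are connected elsewhere. Then \eqref{e:abp} attributes to each piece the volume ratio of both together. This is absurd unless some volume ratio is lost on the way out, as the next lemma makes precise.

\begin{lemma}\label{l:branch}
There exist $s\in(0,1/4)$ and $\epsilon>0$ depending only on $n$, and for each $\ell>0$ a number $\Lambda=\Lambda(n,\ell)>2$, with the following property. Let $(x_i)$ be tame, let $D>0$, and work at scale $r(x_i)$ with $i$ large. Let $y_1,y_2\in S_{1/2}$ lie in distinct components $U_1,U_2$ of $\{s<r<1\}$. Suppose that any two points of $U_1\cup U_2$ are joined by a path in $W(x_i,D)$ of length at most $\ell$. Then
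\[
\dd\big(\{s<r\le\Lambda\}\cap W(x_i,D+\log(\Lambda/s))\big)\ge\epsilon\min\{\V(y_1),\V(y_2)\}.
\]
\end{lemma}

\begin{proof}
Choose first $s$ and $\epsilon_0$ small, and then $\Lambda$ large, so that
\begin{equation}\label{e:choice}
\frac{1+s^{n-1}}{\big((1-\epsilon_0)(1-s^n)\big)^{(n-1)/n}}<\frac{(2-\epsilon_0)^{1/n}(\Lambda^n-1)^{1/n}-1}{\Lambda+\ell}.
\end{equation}
Let $Z_k$ be the set of those $v$ for which $\gamma_v$ meets $U_k$ before its cut time. The sets $Z_1$ and $Z_2$ are disjoint, and $U_k=C_{Z_k}(s,1)$ up to a null set. Put $Z=Z_1\cup Z_2$ and $A_k=a_{Z_k}(s)$, and assume that $A_1\le A_2$. Since $B_{1/4}(y_1)\subset U_1$, \eqref{e:cone} gives $A_1\ge2^{-n}\V(y_1)$.

Suppose that the conclusion fails for $\epsilon=2^{-n}\epsilon_0$. Then \eqref{e:loss} gives $a_Z(s)-a_Z(\Lambda)\le\epsilon_0A_1$, and therefore
\[
a_{Z_1}(1)\ge(1-\epsilon_0)A_1,\qquad a_Z(\Lambda)\ge(2-\epsilon_0)A_1 .
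\]

Test $I(U_1)$ with functions of $r$ which approximate the indicator of $U_1$. Their gradients have $L^1$ norm at most $(1+o(1))(1+s^{n-1})A_1$, while $|U_1|\ge(1-o(1))(1-\epsilon_0)A_1(1-s^n)/n$. So $I(U_1)$ is at most $(1+o(1))\,n(A_1/n)^{1/n}$ times the left side of \eqref{e:choice}.

On the other hand, apply Proposition \ref{p:abp} to $U_1$ and $T=C_Z(1,\Lambda)$. A point of $T$ is joined to $U_1\cup U_2$ along a segment, so paths of length $\Lambda+\ell$ in $W(x_i,D+\log(\Lambda/s))$ suffice. By \eqref{e:cone}, $I(U_1)$ is at least $(1-o(1))\,n(A_1/n)^{1/n}$ times the right side of \eqref{e:choice}. This is a contradiction.
\end{proof}

We call an end $E$ \emph{regular} if the $\hd$-diameter of $E\cap S_t$ stays bounded as $t\to\infty$. For each large $t$, a regular end contains exactly one unbounded component of $\{r>t\}$. Three simple observations will be useful.

\begin{enumerate}
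\item[(a)] Only finitely many components of $\{r>t\}$ meet the compact set $S_{2t}$, and all the others lie in $B_{2t}$. Each unbounded component contains the tail of a ray from $o$.
\item[(b)] Let $\gamma$ be a ray from $o$. Suppose that for all $t>t_0$, no $y\in S_t$ satisfies $D_0<\hd(y,\gamma(t))\le D_0+1$. Then the component of $\{r>t_0\}$ containing the tail of $\gamma$ is regular. Indeed, on it the continuous function $y\mapsto\hd(y,\gamma(r(y)))$ cannot exceed $D_0$.
\item[(c)] Let $U$ be connected and $y\in U$. If $U\cap W(y,2N+1)$ contains at most $N$ points with mutual $\hd$-distances at least $2$, then $U\subset W(y,2N)$. Otherwise $U$ would contain points at distances $0,2,\dots,2N$ from $y$.
\end{enumerate}

\begin{proposition}\label{p:B}
Assume $|B_t|=O(t^n)$ and \eqref{e:thick}. Then every divergent sequence is tame. Moreover, for some $t_0$, the set $\{r>t_0\}$ is the union of a bounded set and finitely many regular ends.
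\end{proposition}

\begin{proof}
Let $\beta(t)=t^n/w(t)$, so that $\beta(\lambda t)/\beta(t)\to1$ for each $\lambda>0$. Since $|B_t|\ge a_{\mathbb S}(t)\int_{t/2}^tj^{n-1}$, the assumptions give constants $c_0,C_0>0$ such that, far from $o$,
\begin{equation}\label{e:two}
\V(x)\ge c_0\beta(r(x)),\qquad\dd(\{r>t\})\le a_{\mathbb S}(t)\le C_0\beta(t).
\end{equation}
Hence every divergent sequence is tame. Consequently Lemma \ref{l:branch} applies at all points $x$ with $r(x)$ large enough in terms of $D$ and $\ell$.

Points at $\hd$-distance at least $2$ have disjoint remote balls. By the volume assumptions, for large $R$ the annulus $\{sR<r<R\}$ contains at most $N$ such points, with $N$ independent of $R$. By (c), each component $U$ of this annulus lies in $W(y,2N)$ for every $y\in U$. Put $\ell_0=2Ne^{2N}$ and $\Lambda=\Lambda(n,2\ell_0+2)$.

\smallskip
\emph{Claim. There is $D_0$ such that for every $D$ there is $L\ge2$ with the following property. If $t$ is large, $Lt\le t'\le L^2t$, and $\sigma_1,\sigma_2$ are segments of length $t'$ with $\hd(\sigma_1(t),\sigma_2(t))\le D$, then $\hd(\sigma_1(t'),\sigma_2(t'))\le D_0$.}
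\smallskip

Fix an integer $m_0>4C_0/(\epsilon c_0)$, and let $R_m=(s/\Lambda)^mt'$ for $1\le m\le m_0$. The annuli $\{sR_m<r\le\Lambda R_m\}$ are disjoint. By \eqref{e:two}, their total $\dd$-measure is at most $2C_0\beta(t')$. So for one of these radii, say $R$, the points $y_k=\sigma_k(R/2)$ satisfy
\[
\dd(\{sR<r\le\Lambda R\})<\tfrac12\epsilon c_0\beta(t')\le\epsilon\min\{\V(y_1),\V(y_2)\}.
\]

Choose $L$ so large that $(D+1)e^{D+1}t\le R_{m_0}/2$. Follow $\sigma_1$ from $y_1$ down to $S_t$, cross to $\sigma_2(t)$, and follow $\sigma_2$ up to $y_2$. This path has length at most $2R$ and $\hd$-length at most $D+1+4\log L$. Thus any two points of the components of $\{sR<r<R\}$ through $y_1$ and $y_2$ are joined by a path of length at most $(2\ell_0+2)R$. These paths lie in $W(\sigma_1(R),D'')$, with $D''$ independent of $t$.

By Lemma \ref{l:branch}, the two components coincide. Hence $\hd(y_1,y_2)<2N$, and the claim holds with $D_0=2N+2\log\big(2(\Lambda/s)^{m_0}\big)$.

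\smallskip
Let $k(t,D)$ be the least number of sets of $\hd$-diameter at most $D$ which cover $S_t$. Fix $D\ge D_0$. Pushing a cover of $S_t$ outwards along segments, the claim gives
\[
k(t',D)\le k(t',D_0)\le k(t,D)\qquad\text{for }t\text{ large and }Lt\le t'\le L^2t.
\]
By iteration the same holds for all $t'\ge Lt$. It follows that $k(t,D)$ is eventually constant, and that its eventual value does not depend on $D\ge D_0$.

So there is $t_0$ such that $k(t,D_0)=k(t,3D_0+1)$ for $t>t_0$. In a minimal cover of $S_t$ by sets of diameter at most $D_0$, distinct sets are then more than $D_0+1$ apart, since otherwise two of them could be merged. Hence no two points of $S_t$ have their distance in $(D_0,D_0+1]$. We conclude by (a) and (b).
\end{proof}

In the class \eqref{e:abresch} we do not know at the outset that a single remote ball is non-collapsed. We therefore work along a generic ray, where the defect is small relative to the local volume.

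\begin{proposition}\label{p:A}
Assume \eqref{e:abresch} and \eqref{e:ends}. Then $|B_t|=O(t^n)$ and \eqref{e:thick} holds.
\end{proposition}

\begin{proof}
The first assertion holds because $a\le1$ and $j(t)=O(t)$.

Let $E$ be an end, and let $Z_E$ be the set of directions of the segments which meet it. By dominated convergence, $\lim_{t\to\infty}|E\cap B_t|/t^n$ exists and is a fixed multiple of $\int_{Z_E}a(\infty,v)\,dv$. So \eqref{e:ends} bounds the number of unbounded components of $\{r>t\}$. This number is non-decreasing in $t$, hence constant for $t\ge t_1$. Fix an unbounded component $E$ of $\{r>t_1\}$.

\smallskip
\emph{Step 1: choice of a ray.} Let $f_D(y)=\dd(W(y,D))/\V(y)$. If $y\in W(z,D)$ and $r(y)$ is large, then $|W(z,D)|\le C_{2D}|B_{r(y)/2}(y)|$ by \eqref{e:doubling}. Thus, for large $t_D$, Fubini's theorem gives
\[
\int_{\mathbb S}\int_{t_D}^\infty f_D(\gamma_v(t))\,a(t,v)\,\frac{dt}t\,dv=\int_{\{r>t_D\}}\frac{\dd(W(y,D))}{|B_{r(y)/2}(y)|}\,dy\le C_{2D}\,\dd(M)<\infty.
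\]
The directions $v\in Z_E$ with $a(\infty,v)>0$ form a set of positive measure. For almost all of them, $\gamma=\gamma_v$ is therefore a ray with $\int^\infty f_D(\gamma(t))\,dt/t<\infty$ for every integer $D$. Fix such a ray. Since $f_D(\gamma(t))\le C_1f_{D+1}(\gamma(t'))$ for $t\le t'\le2t$, we obtain
\begin{equation}\label{e:generic}
\dd(W(\gamma(t),D))=o(\V(\gamma(t)))\quad\text{as }t\to\infty,\text{ for every }D.
\end{equation}
In particular, every divergent sequence on $\gamma$ is tame. In Steps 2 and 3 we put $x=\gamma(R)$ and work at scale $R\to\infty$.

\smallskip
\emph{Step 2: packing.} We show that there is $N=N(n)$ with the following property. For every $D$ and all large $R$, the set $W(x,D)\cap\{s<r<1\}$ contains at most $N$ points with mutual $\hd$-distances at least $2$.

Let $y_1,\dots,y_m$ be such points. The balls $P_k=B_{r(y_k)/2}(y_k)$ are disjoint, and we may assume that $P_1$ has the smallest volume, say $b$. Let $Z$ be the set of directions of the segments which meet $\bigcup_kP_k$, and let $A=a_Z(s/2)$. By \eqref{e:cone},
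\[
mb\le|C_Z(s/2,2)|\le2^nA.
\]
By \eqref{e:doubling}, $A$ is then bounded below by $\V(x)$ times a positive constant independent of $R$. Hence \eqref{e:loss} and \eqref{e:generic} give $a_Z(\Lambda)=(1-o(1))A$ for every fixed $\Lambda>2$.

Apply Proposition \ref{p:abp} to $P_1$ and $T=C_Z(2,\Lambda)$. Going along a segment to $\bigcup_kP_k$ and then through $x$, we may use paths of length $\Lambda+\ell$, where $\ell=2(D+1)e^{D+1}$. Thus, if $\Lambda=\Lambda(n,D)$ is large,
\[
I(P_1)\ge\frac{n}{\Lambda+\ell}\Big((1-o(1))\Big(\frac{\Lambda^n-2^n}{n}\Big)^{1/n}-2\Big)A^{1/n}\ge A^{1/n}.
\]
On the other hand, the test function $(r(y_1)/2-\operatorname{dist}(y_1,\cdot))_+$ and local doubling give $I(P_1)\le C(n)b^{1/n}$. So $A\le C(n)^nb$, and $m\le2^nC(n)^n$.

\smallskip
\emph{Step 3: conclusion.} Let $y\in S_{1/2}$ satisfy $\hd(y,\gamma(1/2))\le2N+1$. By Step 2 and (c), the components of $\{s<r<1\}$ through $\gamma(1/2)$ and $y$ lie in $W(\gamma(1/2),2N)$ and $W(y,2N)$, respectively. Hence both lie in $W(x,4N+2)$. If they were distinct, Lemma \ref{l:branch} and \eqref{e:doubling} would contradict \eqref{e:generic} for large $R$. So $\hd(y,\gamma(1/2))<2N$.

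By (b), $E$ contains a regular end. By (a) and the choice of $t_1$, the two differ by a bounded set, so $E$ is regular.

Return to the original units. There is now $D$ such that $E\cap\{r(y)<r<2r(y)\}\subset W(y,D)$ for all $y\in E$ far from $o$. The set on the left has volume at least $c\,r(y)^n$, because $|E\cap B_t|/t^n$ has a positive limit. Then \eqref{e:doubling} gives \eqref{e:thick} on $E$. As there are finitely many such ends, the proof is complete.
\end{proof}

\section{Asymptotically non-negative Ricci curvature}\label{s:proofs}

If \eqref{e:iso} holds, the coarea formula gives $|B_t(x)|\ge(I(M)t/n)^n$ for all $x$ and $t$. This implies \eqref{e:thick}. It also implies \eqref{e:ends}, since every end contains the balls $B_{t/4}(\gamma(t/2))$ for some ray $\gamma$ and all large $t$. It remains to prove sufficiency and to compute the constant.

\subsection{Dimension at least three}

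\begin{proof}[Proof (of Theorems \ref{t:B} and \ref{t:C}, and of Theorem \ref{t:A} for $n\ge3$)]
By Proposition \ref{p:A}, we may assume \eqref{e:thick} and $|B_t|\le Vt^n$ for all $t>0$. Let $E$ be one of the regular ends given by Proposition \ref{p:B}. Put $I_E=n(\omega_n\theta_E)^{1/n}$, which is positive by \eqref{e:thick}.

We begin with annuli. Fix $L>1$ and $\Lambda>L$, and let
\[
U=E\cap\{R<r<LR\},\qquad T=E\cap\{R<r<\Lambda R\}.
\]
Points of $T$ and $U$ can be joined by descending along segments to $E\cap S_R$ and using the regularity of $E$. The resulting paths have length at most $(\Lambda+L+\ell)R$, where $\ell$ depends only on $E$, and their $\hd$-length is bounded independently of $R$. Proposition \ref{p:abp} gives
\[
\liminf_{R\to\infty}I(U)\ge\frac{n}{\Lambda+L+\ell}\Big((\omega_n\theta_E\Lambda^n-V)^{1/n}-V^{1/n}L\Big).
\]
Letting $\Lambda\to\infty$, we find that
\begin{equation}\label{e:annuli}
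\liminf_{R\to\infty}I(E\cap\{R<r<LR\})\ge I_E\qquad\text{for every }L>1.
\end{equation}

Next we sum over scales. Fix $L>1$ and $\eta\in(0,I_E/2)$, and let $0\le h\in\mathrm{Lip}_c(E\cap\{r>R\})$. For $k\in\mathbb Z$ set $h_k=h\,(1-|\log_Lr-k|)_+$, so that $h=\sum_kh_k$. Then
\begin{equation}\label{e:X}
X:=\sum_k\|\nabla h_k\|_1\le\|\nabla h\|_1+\frac2{\log L}\int\frac hr .
\end{equation}
If $R$ is large in terms of $L$ and $\eta$, then by \eqref{e:annuli} each non-zero $h_k$ is compactly supported in an open set with $I\ge I_E-\eta$.

For any set $\Omega$ of finite positive volume, the choice $t=|\Omega|^{1/n}$ gives
\[
\int_\Omega r^{-1}\le\int_{B_t}r^{-1}+|\Omega|/t\le(2V+1)|\Omega|^{(n-1)/n}.
\]
We apply this to the superlevel sets of $h_k$ and use the coarea formula. This yields $\int h_k/r\le C\|\nabla h_k\|_1$, where $C=2(2V+1)/I_E$ does not depend on $L$. Hence $\int h/r\le CX$, and for large $L$ the last term of \eqref{e:X} can be absorbed:
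\[
(I_E-\eta)\|h\|_{n/(n-1)}\le(I_E-\eta)\sum_k\|h_k\|_{n/(n-1)}\le X\le\Big(1-\frac{2C}{\log L}\Big)^{-1}\|\nabla h\|_1 .
\]
Since $L$ and $\eta$ are arbitrary, $\lim_{R\to\infty}I(E\cap\{r>R\})\ge I_E$. The complement of a large compact set is a finite union of such regions, so Theorem \ref{t:ext} gives \eqref{e:iso}.

For the opposite bound, fix a large $R$. Let $I=I(E\cap\{r>R\})$ and $m(t)=|E\cap B_t|$. Test with functions of $r$ which equal $1$ on $E\cap\{R+1\le r\le t\}$ and vanish shortly after $t$. For almost every large $t$ we get
\[
I\,(m(t)-C_R)^{(n-1)/n}\le m'(t)+C_R,
\]
with $C_R$ independent of $t$. Since $m(t)\to\infty$, this gives $(m^{1/n})'\ge I/n-o(1)$. Therefore $(\omega_n\theta_E)^{1/n}\ge I/n$, that is, $I\le I_E$.
\end{proof}

\subsection{Surfaces}

The barrier of Section \ref{s:abp} is not available for $n=2$, but two classical results take its place. Let $K$ denote the Gauss curvature.
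\begin{itemize}
\item If $\int_MK_-<\infty$, then $M$ is a closed surface with finitely many punctures, and $\int_MK_+<\infty$ \cite{Hu}.
\item Every smooth disc $\Delta$ satisfies $|\partial\Delta|^2\ge2\big(2\pi-\int_\Delta K_+\big)|\Delta|$ \cite[\S2]{BZ}.
\end{itemize}

\begin{proof}[Proof (of Theorem \ref{t:A} for $n=2$)]
We have $\int_MK_-\le2\pi\int_0^\infty\kappa j<\infty$. Hence the complement of some compact set containing $o$ is a finite union of cylinders $Q\cong\mathbb S^1\times(0,\infty)$ with $\int_QK_+\le\pi$. By Theorem \ref{t:ext}, it is enough to show that $I(Q)>0$.

Let $\gamma$ be a ray from $o$ which ends in $Q$. A simple closed curve in $Q\setminus\gamma$ bounds a disc in $Q$. So every compact connected smooth domain in $Q\setminus\gamma$ lies in a disc of $Q$ bounded by one of its boundary curves. This gives $I(Q\setminus\gamma)\ge\sqrt{2\pi}$. Cutting off a function $h\in C_c^\infty(Q)$ in thinner and thinner neighborhoods of $\gamma$, we obtain
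\begin{equation}\label{e:slit}
\sqrt{2\pi}\,\|h\|_2\le\|\nabla h\|_1+2\int_\gamma|h| .
\end{equation}

By \eqref{e:ends}, there are $c>0$ and a set $Z\subset\mathbb S$ of positive measure such that, for $v\in Z$, $\gamma_v$ is a ray ending in $Q$ and $a(\infty,v)\ge c$. Since $j(t)\ge t$,
\[
\int_Z\int_0^\infty|h(\gamma_v(t))|\,dt\,dv\le\int_Z\int_0^\infty t\,|\nabla h|(\gamma_v(t))\,dt\,dv\le c^{-1}\|\nabla h\|_1 .
\]
So for some $v\in Z$ we have $\int_{\gamma_v}|h|\le(c|Z|)^{-1}\|\nabla h\|_1$, and \eqref{e:slit} concludes the proof.
\end{proof}

\section{Sharpness of the assumptions}\label{s:ex}

In the first two examples, $\kappa>0$ is any continuous non-increasing function with $\int^\infty t\kappa(t)\,dt=\infty$. Such a function may well be $o(t^{-2})$.

\begin{example}\label{ex:1}
On $\mathbb R^n$ consider $dt^2+f(t)^2g_{\mathbb S^{n-1}}$, where $f(t)=t$ near $0$, $0<f'\le1$ and $f''\le\kappa f$. All sectional curvatures are at least $-\kappa(t)$. We build $f$ in stages $k=2,3,\dots$.

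At stage $k$, lower $f'$ to $1/k$ and keep it there until $f(t)\le2t/k$. Then raise $f'$ back to $1$ with $0\le f''\le\kappa f$. This is possible because $f$ grows at least linearly and $\int^\infty t\kappa=\infty$. Finally, keep $f'=1$ until $f(t)\ge t/2$ has held on an interval $[T,2T]$.

The only end satisfies \eqref{e:ends}. But $\liminf_{t\to\infty}|B_t|/t^n=0$, so \eqref{e:iso} fails.
\end{example}

\begin{example}\label{ex:2}
We construct a complete plane with $K\ge-\kappa(r)$, $|B_t|=O(t^2)$ and \eqref{e:thick}, on which \eqref{e:iso} fails.

Take two copies of $\{(x,y):x,y\ge0,\ x+y\ge1\}$. In each, identify $(x,0)$ with $(0,x)$, and then glue the copies along $x+y=1$. The resulting surface $Y$ is flat except for one cone point $p$ of angle $3\pi$. It has two ends, each with metric $d\rho^2+(\rho/4)^2d\vartheta^2$, $\vartheta\in\mathbb R/2\pi\mathbb Z$.

Suppose that a disc $M_k$ has been built, with diameter $O(\ell_k)$, which near its boundary coincides with the flat cone of angle $3\pi$ at radius $\ell_k/2$. Attach to it $Y\setminus B_{1/2}(p)$, with lengths multiplied by $\ell_k$, and treat the two ends as follows.
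\begin{itemize}
\item Close the first end, from $\rho=k\ell_k$ on, by a fixed rotationally symmetric cap of non-negative curvature, scaled by $k\ell_k$.
\item Follow the second end until $\rho\ge k^2\ell_k$ and $r\le2\rho$. Continue it as $d\rho^2+f(\rho)^2d\vartheta^2$ with $0\le f''\le\kappa(2\rho)f$, until $f'=3/2$. Then keep $f'=3/2$ for a long time and truncate.
\end{itemize}
This gives $M_{k+1}$. The initial disc $M_2$ is obtained in the same way, raising $f'$ from $1$ to $3/2$.

The union of the discs $M_k$ satisfies $K\ge-\kappa(r)$. It consists of rotationally symmetric pieces on which $f$, $\rho$ and $r$ are comparable, and of copies of two fixed compact pieces scaled by factors comparable to $r$. The two volume conditions follow. The $k$-th capped end has area at least $ck^2\ell_k^2$ and is cut off by a curve of length at most $C\ell_k$. Hence \eqref{e:iso} fails.
\end{example}

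\begin{example}\label{ex:3}
Let $n\ge3$, and fix a metric on $\mathbb S^n$ which contains a flat unit ball. Choose lengths with $\ell_{k+1}\ge10k\ell_k$, and points $p_k\in\mathbb R^n$ with $|p_k|=5\ell_k$, for $k\ge3$. Let $\Sigma_k$ be the fixed sphere scaled by $k\ell_k$. Form the connected sum of $\mathbb R^n$ at $p_k$ with $\Sigma_k$ at the center of its flat ball, using a fixed neck scaled by $\ell_k$.

The resulting manifold has $|\mathrm{Sect}|=O(r^{-2})$ and $|B_t|=O(t^n)$, and it satisfies \eqref{e:thick}. The $k$-th sphere has volume comparable to $(k\ell_k)^n$ and is cut off by a hypersurface of area comparable to $\ell_k^{n-1}$. Hence \eqref{e:iso} fails.
\end{example}

\end{document}
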